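\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{notation}[thrm]{Notation}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mean}[1]{\mathsf{M}\big[#1\big]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
A partial solution of the Gidas--Spruck problem on Carnot groups of step two is given. It is shown that the equation $-\triangle u=u^p$ has no positive entire solution when $p$ lies below an explicit exponent determined by the structure constants. No symmetry, integrability or decay is assumed. For groups with a fixed second layer and evenly distributed structure constants, such as non-isotropic Heisenberg groups with comparable frequencies, non-existence is obtained up to the Sobolev exponent with an error of order $Q^{-3}$, where $Q$ is the homogeneous dimension. The range given by the theory of supersolutions has an error of order $Q^{-1}$. Universal estimates for local solutions follow.
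\end{abstract}

\title[The Gidas--Spruck problem in step two]{Divergence formulas and the Gidas--Spruck problem on Carnot groups of step two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Gidas and Spruck \cite{GS} proved that $-\triangle u=u^p$ has no positive solution on $\mathbb R^n$ when $1<p<\frac{n+2}{n-2}$. Their proof, like its refinement in \cite{BVV}, rests on a divergence formula of the kind Obata \cite{Ob} used for metrics of constant scalar curvature. The theorem is the basis of the blow-up method for subcritical equations, and it is natural to ask for it in sub-Riemannian geometry, where the blow-up limits are Carnot groups.

Let $\G$ be a Carnot group of homogeneous dimension $Q$ with sub-Laplacian $\triangle$. We consider positive solutions of
\begin{equation}\label{e:LE}
-\triangle u\ =\ u^p\qquad\text{on }\G,\qquad p>1.
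\end{equation}
Such solutions exist for $p=\frac{Q+2}{Q-2}$, see \cite{GV,Va}. The \emph{Gidas--Spruck problem} asks whether they can exist for a smaller $p$.

For $p\le\frac{Q}{Q-2}$ there is not even a positive supersolution, by \cite{BCC} on the Heisenberg group and by \cite{CC} in general. This bound is optimal for supersolutions, and it covers only half of the interval $(1,\frac{Q+2}{Q-2})$. On the Heisenberg group with its standard sub-Laplacian the remaining half is understood. Birindelli and Prajapat \cite{BP} excluded cylindrical solutions, Xu \cite{Xu} reached $p<\frac{Q(Q+2)}{(Q-1)^2}$ for $Q>4$, and Ma and Ou \cite{MO} obtained the full range by extending the identity of Jerison and Lee \cite{JL}. Identities of Jerison--Lee type have also been found for the critical equation on the quaternionic and octonionic Heisenberg groups \cite{IMV,Lin}.

These results use a complex, quaternionic or octonionic structure compatible with the metric, and the sharp identities are modelled on an explicit solution of the critical equation. Neither is available on a general group of step two. This is already so for the Heisenberg group with a non-isotropic sub-Laplacian, or for its product with a Euclidean space. To the best of our knowledge, the largest explicit range known for a general group of step two is still $p\le \frac Q{Q-2}$.

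In this paper we go beyond that range. Let $\mathfrak g=V_1\oplus V_2$ be the Lie algebra of a group of step two, with $m=\dim V_1$ and $k=\dim V_2\geq1$, so that $Q=m+2k$. Let $X_1,\dots,X_m$ be any basis of $V_1$ and $\triangle=\sum_iX_i^2$. For a basis $Z_1,\dots,Z_k$ of $V_2$ write
\begin{equation}\label{e:bracket}
[X_i,X_j]\ =\ \sum_{a=1}^k (J_a)_{ij}\,Z_a .
\end{equation}
The skew-symmetric matrices $J_a$ are linearly independent, so the $Z_a$ can be chosen with $\tr(J_a^tJ_b)=\delta_{ab}$. The group enters our results only through the matrix
\begin{equation}\label{e:P}
P\ =\ \sum_{a=1}^kJ_a^tJ_a\ \geq\ 0,\qquad \tr P=k,
\end{equation}
which does not depend on this choice. We denote by $|P|$ its Hilbert--Schmidt norm and by $\kappa$ its largest eigenvalue. Our first result is explicit.

\begin{thrm}\label{t:explicit}
Let $\G$ be a Carnot group of step two and set
\[
D\ =\ \tfrac12\Big(m+3k+\sqrt m\,|I+3P|\Big).
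\]
If $1<p<1+\dfrac4{D+1}$, then \eqref{e:LE} has no positive solution.
\end{thrm}

The number $D$ satisfies
\begin{equation}\label{e:D}
Q+k\ \le\ D\ \le\ Q+k+\tfrac94|P|^2 .
\end{equation}
The first inequality is an equality when $P$ is a multiple of the identity. This happens whenever the isometric automorphisms act irreducibly on $V_1$, for example on the free groups of step two. For all groups with scalar $P$ and dimension at least six, Theorem~\ref{t:explicit} improves on $\frac Q{Q-2}$. When $P$ is very far from scalar it need not do so.

Our second result says that the loss with respect to the Sobolev exponent is small when $\kappa$ is small.

\begin{thrm}\label{t:asymptotic}
There is an absolute constant $C_0$ with the following property. Let $\G$ be a Carnot group of step two and set $Q'=Q+C_0\,\kappa\,k^{3/2}$. If
\[
1\ <\ p\ <\ \frac{Q'+2}{Q'-2},
\]
then \eqref{e:LE} has no positive solution.
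\end{thrm}

Groups with a one-dimensional second layer illustrate both theorems. Up to an isometry their only non-zero brackets are $[X_j,X_{n+j}]=\lambda_jZ$, $j=1,\dots,n$, with $\lambda_j>0$ and $2n\le m$.

\begin{cor}\label{c:Heis}
On every group of step two with $k=1$ there is no positive solution of \eqref{e:LE} for $1<p<1+4/(Q+\frac{25}{8})$. If $\max\lambda_j\le\Lambda\min\lambda_j$, there is also none for
\[
1\ <\ p\ <\ \frac{Q+2}{Q-2}-\frac{2C_0\Lambda^2}{n\,(Q-2)^2}.
\]
\end{cor}

As in the Euclidean case \cite{PQS}, a Liouville theorem yields a universal estimate. Distances below are Carnot--Carath\'eodory distances.

\begin{cor}\label{c:universal}
Let $p$ be in the range of Theorem~\ref{t:explicit} or Theorem~\ref{t:asymptotic}. There is $C=C(\G,\triangle,p)$ such that every non-negative continuous solution of $-\triangle u=u^p$ in an open set $U\subsetneq\G$ satisfies
\[
u(x)\ \le\ C\,\dist(x,\partial U)^{-\frac2{p-1}},\qquad x\in U.
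\]
\end{cor}

We do not settle the Gidas--Spruck problem completely. Our results leave open an interval of exponents below $\frac{Q+2}{Q-2}$, of length at most $4C_0\kappa k^{3/2}/(Q-2)^2$. On the standard Heisenberg group they are weaker than \cite{MO}.

The proofs combine three divergence formulas. The first is Obata's formula, in which the commutators produce an error term of unfavourable sign involving the vertical gradient. The second bounds this term by using that the vertical derivatives solve the linearized equation. Coupling a horizontal and a vertical Bochner formula in this way is in the spirit of Baudoin and Garofalo \cite{BG}. These two formulas give Theorem~\ref{t:explicit}. The third is a Bochner formula for the fields $J_a\nabla v$, where $v$ is a power of the solution. It replaces the CR Bochner formula behind \cite{JL,Xu} and needs no algebraic relation among the $J_a$. It shows that a vertical gradient forces the horizontal Hessian to deviate from a multiple of the identity, which leads to Theorem~\ref{t:asymptotic}.

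\medskip
\noindent\textbf{Organization of the paper}: In Section 2 we transform the equation and record the commutation rules. In Section 3 we associate with a positive solution a mean which annihilates the relevant divergences. This is the only place where cut-off functions appear. Section 4 contains the divergence formulas, and Section 5 the proofs of the results stated above.

\begin{notation}\label{n:notation}
\begin{enumerate}[a)]
\item Horizontal vector fields are identified with their components in the frame $X_i$. Thus $\nabla f=(X_1f,\dots,X_mf)$ and $\dv W=\sum_iX_iW_i$.
\item For matrices, $A:B=\tr(A^tB)$, $|A|^2=A:A$ and $A(x,y)=x\cdot Ay$.
\item Integrals are taken with respect to Haar measure, and $\delta_R$ are the dilations of $\G$.
\item Solutions are continuous distributional solutions. Positive ones are smooth, by iterating the interior H\"older estimates of Folland \cite{Fo}.
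\end{enumerate}
\end{notation}

\section{The equation and the horizontal Hessian}

Let $u$ be a positive solution of \eqref{e:LE}. Define the real number $N>2$ and the smooth positive function $v$ by
\[
p=\frac{N+2}{N-2},\qquad u=\Big(\frac{N(N-2)}{4v^2}\Big)^{\frac{N-2}4}.
\]
Subcritical exponents correspond to $N>Q$. In these terms Theorem~\ref{t:explicit} asserts that $N\le D+3$, and Theorem~\ref{t:asymptotic} asserts that $N\le Q'$. Equation \eqref{e:LE} becomes
\begin{equation}\label{e:v}
\triangle v=N\sigma,\qquad\text{where}\quad \sigma=\frac{1+w}{2v},\quad w=|\nabla v|^2 .
\end{equation}

We split the horizontal Hessian $H_{ij}=X_iX_jv$ into its symmetric and skew-symmetric parts. By \eqref{e:bracket},
\[
H=S+\tfrac12\Omega,\qquad \Omega=\sum_a\varphi_aJ_a,\qquad \varphi_a=Z_av .
\]
Hence $|\Omega|^2=|\varphi|^2=\sum_a\varphi_a^2$ and $\tr S=N\sigma$. We also put
\[
\Theta=S-\sigma I .
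\]
Since $\nabla w=2H\nabla v$, we have
\begin{equation}\label{e:dsigma}
v\nabla\sigma\ =\ H\nabla v-\sigma\nabla v\ =\ \big(\Theta+\tfrac12\Omega\big)\nabla v .
\end{equation}
For a constant matrix $A$,
\begin{equation}\label{e:divA}
\dv(A\nabla v)=A:H,\qquad\text{in particular}\quad \dv(J_a\nabla v)=\tfrac12\varphi_a .
\end{equation}
The fields $Z_a$ are central. Therefore
\begin{equation}\label{e:comm}
\triangle X_jv=X_j\triangle v+2\sum_{a,i}(J_a)_{ij}X_i\varphi_a ,
\end{equation}
and applying $Z_a$ to $v\triangle v=\frac N2(1+w)$ gives
\begin{equation}\label{e:lin}
v\triangle\varphi_a\ =\ N\,\nabla v\cdot\nabla\varphi_a-N\sigma\varphi_a .
\end{equation}

\section{The mean associated with a solution}

In Sections 3 and 4 we assume that
\begin{equation}\label{e:standing}
N>Q\qquad\text{and}\qquad N>8 .
\end{equation}
For a horizontal vector field $W$ let
\[
\cD W\ =\ v^{N-1}\dv\big(v^{1-N}W\big)\ =\ \dv W-\frac{N-1}v\,\nabla v\cdot W .
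\]
All the quantities we integrate are dominated by
\[
\cN\ =\ |S|^2+\sigma^2+(1+w)|\varphi|^2+v^2\sum_a|\nabla\varphi_a|^2 .
\]
Note that $1/v$, $\sqrt w/v$ and $w/v$ are bounded by $2\sigma$.

\begin{dfn}
Let $\mathcal B$ be the space of continuous functions $g$ on $\G$ with $|g|\le C\cN$ for some constant $C$. A smooth horizontal field $W$ is \emph{admissible} if $\cD W\in\mathcal B$ and, for some $C$,
\[
|W|^2\ \le\ C\,\cN\,\big(1+w+v^2|\varphi|^2\big).
\]
\end{dfn}

\begin{prop}\label{p:mean}
There is a linear functional $\mathsf M$ on $\mathcal B$, non-negative on non-negative functions, such that $\mean{\cN}>0$ and $\mean{\cD W}=0$ for every admissible $W$.
\end{prop}

\begin{proof}
Fix $\psi_1\in C_c^\infty(\G)$ with $0\le\psi_1\le1$ and $\psi_1=1$ near the identity, and let $\psi=\psi_1\circ\delta_{1/R}$. Then $|\nabla\psi|\le C/R$ and the set $\{\psi>0\}$ has measure $CR^Q$. On this set put $t=v/(R\psi)$, and write
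\[
\{g\}=\int_{\{\psi>0\}}\psi^{N+1}v^{1-N}g,\qquad L=\{\cN\}.
\]
Since $\cN>0$, the number $L$ is bounded away from zero as $R\to\infty$. In this proof $o(L)$ refers to that limit.

By \eqref{e:standing} we have $\{t^{N+1}v^{-2}\}=CR^{Q-N-1}=o(L)$. As $\{v^{-2}\}\le4L$, H\"older's inequality gives $\{t^jv^{-2}\}=o(L)$ for $0<j\le 8$. Hence
\begin{equation}\label{e:cut1}
\{(1+w)t^jv^{-2}\}\ \le\ \{4\sigma^2\}^{1/2}\{t^{2j}v^{-2}\}^{1/2}\ =\ o(L),\qquad j=2,4 .
\end{equation}

Next we estimate $\{|\varphi|^2t^2\}=R^{-2}\int\psi^{N-1}v^{3-N}|\varphi|^2$. From \eqref{e:divA} and $\nabla v\cdot J_a\nabla v=0$ we get
\[
\dv\big(v^{3-N}\varphi_aJ_a\nabla v\big)=v^{3-N}\big(\nabla\varphi_a\cdot J_a\nabla v+\tfrac12\varphi_a^2\big).
\]
Multiply by $R^{-2}\psi^{N-1}$, integrate by parts and sum over $a$. The result is
\begin{align*}
\{|\varphi|^2t^2\}\ &\le\ C\sum_a\{|\nabla\varphi_a|\sqrt w\,t^2\}+C\{|\varphi|\sqrt w\,t^3v^{-1}\}\\
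&\le\ C\big(L^{1/2}+\{|\varphi|^2t^2\}^{1/2}\big)\{wt^4v^{-2}\}^{1/2}.
\end{align*}
Together with \eqref{e:cut1} this shows
\begin{equation}\label{e:cut2}
\{|\varphi|^2t^2\}=o(L).
\end{equation}

If $W$ is admissible, integration by parts and \eqref{e:cut1}, \eqref{e:cut2} give
\[
|\{\cD W\}|\ \le\ C\{|W|\,t\,v^{-1}\}\ \le\ CL^{1/2}\big\{(1+w)t^2v^{-2}+|\varphi|^2t^2\big\}^{1/2}\ =\ o(L).
\]
For $g\in\mathcal B$ the quotients $\{g\}/L$ are bounded. We define $\mean g$ as their limit, for $R=1,2,\dots$, along a fixed free ultrafilter. Then $\mean{\cN}=1$ and $\mathsf M$ has the required properties.
\end{proof}

Since $\mathsf M$ is positive, the Cauchy--Schwarz inequality $\mean{fg}^2\le\mean{f^2}\mean{g^2}$ holds whenever $f,g$ are continuous and $f^2,g^2\in\mathcal B$.

\section{The divergence formulas}

The vector fields used in this section are, with $A$ a constant matrix,
\[
\frac{A\nabla v}v,\quad \sigma A\nabla v,\quad \frac{A(\nabla v,\nabla v)\,A\nabla v}v,\quad \varphi_aA\nabla v,\quad v^2\varphi_a\nabla\varphi_a,\quad v\varphi_a^2\nabla v,
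\]
and fields bilinear in $H$ and $\nabla v$. Each satisfies the required bound on $|W|^2$. In each formula below, every term of $\cD W$ is bounded by a product of two of the quantities
\[
|S|,\quad \sigma,\quad \sqrt{1+w}\,|\varphi|,\quad v|\nabla\varphi_a| ,
\]
up to a constant. So the fields are admissible, and we apply Proposition~\ref{p:mean} without further comment.

\subsection{First order identities}

\begin{lemma}\label{l:first}
Let $A$ be a constant symmetric matrix and $J$ a constant skew-symmetric matrix. Then
\begin{align}
N\,\mean{A(\nabla v,\nabla v)/v^2}&=\mean{A:S/v},\label{e:A1}\\
(N-1)\,\mean{\sigma A(\nabla v,\nabla v)/v}&=\mean{\sigma\,A:S+\nabla\sigma\cdot A\nabla v},\label{e:A2}\\
N\,\mean{A(\nabla v,\nabla v)^2/v^2}&=\mean{\big(A(\nabla v,\nabla v)\,A:S+2S(A\nabla v,A\nabla v)\big)/v},\label{e:A3}\\
\mean{\nabla\varphi_a\cdot J\nabla v}&=-\tfrac12\,\mean{\varphi_a\,J:\Omega}.\label{e:A4}
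\end{align}
Furthermore,
\begin{equation}\label{e:A5}
\mean{1/v^2}=\mean{w/v^2}=\mean{\sigma/v}.
\end{equation}
\end{lemma}

\begin{proof}
Apply $\cD$ to the fields $A\nabla v/v$, $\sigma A\nabla v$, $A(\nabla v,\nabla v)A\nabla v/v$ and $\varphi_aJ\nabla v$, in this order, and use \eqref{e:divA}. In the third case we also use $\nabla\big(A(\nabla v,\nabla v)\big)=2HA\nabla v$. Taking $A=I$ in \eqref{e:A1} gives $\mean{w/v^2}=\mean{\sigma/v}$. Now \eqref{e:A5} follows from $\sigma/v=(1+w)/(2v^2)$.
\end{proof}

\subsection{Obata's formula and the vertical gradient}

\begin{prop}\label{p:Obata}
We have
\begin{equation}\label{e:Obata}
\mean{|S|^2-N\sigma^2}\ =\ \mean{|\Theta|^2+(N-m)\sigma^2}\ =\ \tfrac34\,\mean{|\varphi|^2}.
\end{equation}
\end{prop}

\begin{proof}
The first equality holds pointwise, since $\tr S=N\sigma$. By \eqref{e:comm} and \eqref{e:v},
\begin{align*}
\dv(H\nabla v)&=|S|^2+\tfrac14|\varphi|^2+N\nabla v\cdot\nabla\sigma+2\sum_a\nabla\varphi_a\cdot J_a\nabla v,\\
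\dv(\sigma\nabla v)&=N\sigma^2+\nabla v\cdot\nabla\sigma .
\end{align*}
In view of \eqref{e:dsigma}, the terms containing $\nabla v\cdot\nabla\sigma$ cancel in
\[
\cD(v\nabla\sigma)\ =\ |S|^2-N\sigma^2+\tfrac14|\varphi|^2+2\sum_a\nabla\varphi_a\cdot J_a\nabla v .
\]
By \eqref{e:A4} the last term has mean $-\mean{|\varphi|^2}$.
\end{proof}

We now bound the right-hand side of \eqref{e:Obata}. Set
\begin{equation}\label{e:c}
\varepsilon=\frac9{2(N-5)},\qquad c=1+\frac\varepsilon2 .
\end{equation}
Since $N>8$, we have $0<\varepsilon<\frac32$.

\begin{prop}\label{p:vertical}
The vertical gradient satisfies
\begin{equation}\label{e:vertical}
\mean{|\varphi|^2}\ \le\ 4c\,\mean{P:S/v}.
\end{equation}
Moreover, $\mean{1/v^2}>0$.
\end{prop}

\begin{proof}
Equations \eqref{e:lin} and \eqref{e:v} give
\begin{align*}
\cD(v^2\varphi_a\nabla\varphi_a)&=v^2|\nabla\varphi_a|^2+3v\varphi_a\nabla v\cdot\nabla\varphi_a-\tfrac N2(1+w)\varphi_a^2,\\
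\cD(v\varphi_a^2\nabla v)&=2v\varphi_a\nabla v\cdot\nabla\varphi_a+\tfrac N2\varphi_a^2-\big(\tfrac N2-2\big)w\varphi_a^2 .
\end{align*}
Subtract $1+\varepsilon$ times the second line from the first, and complete the square with
\[
U_a=v\nabla\varphi_a+\big(\tfrac12-\varepsilon\big)\varphi_a\nabla v .
\]
The coefficient of $\varphi_a^2$ is $-Nc$. By \eqref{e:c}, the coefficient of $w\varphi_a^2$ is
\[
\varepsilon\big(\tfrac N2-2\big)-2-\big(\tfrac12-\varepsilon\big)^2\ =\ \varepsilon\big(\tfrac32-\varepsilon\big)\ >\ 0 .
\]
Hence
\begin{equation}\label{e:U}
\mean{|U_a|^2}+\varepsilon\big(\tfrac32-\varepsilon\big)\mean{w\varphi_a^2}\ =\ Nc\,\mean{\varphi_a^2}.
\end{equation}
Since $J_a\nabla v$ is orthogonal to $\nabla v$, \eqref{e:A4} and \eqref{e:U} imply
\[
\tfrac12\mean{\varphi_a^2}=-\mean{U_a\cdot J_a\nabla v/v}\le\Big(Nc\,\mean{\varphi_a^2}\;\mean{|J_a\nabla v|^2/v^2}\Big)^{1/2}.
\]
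Thus $\mean{\varphi_a^2}\le4Nc\,\mean{|J_a\nabla v|^2/v^2}$. Summing over $a$ and using \eqref{e:A1} with $A=P$ proves \eqref{e:vertical}.

Suppose that $\mean{1/v^2}=0$. Then the right-hand side of \eqref{e:vertical} vanishes by the Cauchy--Schwarz inequality, so $\mean{|\varphi|^2}=0$. Since $N>m$, \eqref{e:Obata} gives $\mean{\sigma^2}=\mean{|S|^2}=0$. By \eqref{e:U}, the functions $w\varphi_a^2$ and $v^2|\nabla\varphi_a|^2$ have mean zero as well. This contradicts $\mean\cN>0$.
\end{proof}

From now on we multiply $\mathsf M$ by a positive constant so that
\begin{equation}\label{e:normal}
\mean{1/v^2}=\mean{\sigma/v}=1 .
\end{equation}

\subsection{The twisted Bochner formula}

For an $m\times m$ matrix $A$ let $\cC A=\sum_aJ_aAJ_a^t$. The map $\cC$ is self-adjoint and $\cC I=P$. Moreover,
\begin{equation}\label{e:Cbound}
|A:\cC A|=\Big|\sum_a(J_a^tA):(AJ_a^t)\Big|\le\kappa|A|^2 ,
\end{equation}
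because both $\sum_a|J_a^tA|^2$ and $\sum_a|AJ_a^t|^2$ are at most $\kappa|A|^2$. We put
\[
Y_a=J_a\nabla v,\qquad B=\sum_aY_a\otimes Y_a .
\]

\begin{prop}\label{p:twisted}
We have
\begin{equation}\label{e:twisted}
\mean{\tfrac14|\varphi|^2+\tfrac14\,\Omega:\cC\Omega+S:\cC S}\ =\ (N-1)\,\mean{S:B/v}.
\end{equation}
\end{prop}

\begin{proof}
Fix $a$ and write $J=J_a$, $Y=J\nabla v$. Consider the field
\[
W_j=\sum_iY_iX_iY_j-(\dv Y)Y_j .
\]
Its divergence is
\[
\dv W=\sum_{i,j}(X_jY_i)(X_iY_j)-(\dv Y)^2+\sum_{i,j}Y_i\,[X_j,X_i]Y_j .
\]
We have $X_iY_j=(HJ^t)_{ij}$, and $J\Omega J$ is skew-symmetric. So the first sum equals
\[
\tr(HJHJ)=-S:JSJ^t+\tfrac14\,\Omega:J\Omega J^t .
\]
By \eqref{e:divA}, $(\dv Y)^2=\frac14\varphi_a^2$. The last sum equals $\sum_b\nabla\varphi_b\cdot J^tJ_bJ\nabla v$. The matrices $J^tJ_bJ$ are skew-symmetric, so by \eqref{e:A4} this sum has the same mean as $-\frac12\,\Omega:J\Omega J^t$.

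Finally, $\nabla v\cdot Y=0$. Differentiating this identity along $Y$ gives $\nabla v\cdot W=-S(Y,Y)$. Thus $\mean{\cD W}=0$ reads
\[
\mean{\tfrac14\varphi_a^2+\tfrac14\,\Omega:J\Omega J^t+S:JSJ^t}=(N-1)\,\mean{S(Y,Y)/v}.
\]
It remains to sum over $a$.
\end{proof}

The next lemma will be used to estimate the size of $B$. Define
\[
g_{ab}=Y_a\cdot Y_b,\qquad A_{ab}=\tfrac12\big(J_a^tJ_b+J_b^tJ_a\big),\qquad K=\sum_{a,b}g_{ab}A_{ab},
\]
and let $\rho=P(\nabla v,\nabla v)$. Then $g_{ab}=A_{ab}(\nabla v,\nabla v)$, $\sum_{a,b}g_{ab}^2=|B|^2$ and $\tr K=\tr B=\rho$.

\begin{lemma}\label{l:algebra}
At every point of $\G$,
\begin{gather}
\sum_{a,b}|A_{ab}\nabla v|^2\ \le\ P:B\ \le\ \kappa\rho\ \le\ \kappa\sqrt k\,|B|,\label{e:alg1}\\
|K|\le\sqrt\kappa\,|B|,\qquad K:B\le\kappa\sqrt k\,|B|^2 .\label{e:alg2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\sum_{a,b}|A_{ab}\nabla v|^2\le\sum_{a,b}|J_a^tY_b|^2=P:B$. The matrix $B$ is non-negative and has rank at most $k$, which gives the rest of \eqref{e:alg1}.

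To prove \eqref{e:alg2} at a given point, change the $J_a$ by an orthogonal $k\times k$ matrix so that $g_{ab}=g_a\delta_{ab}$ with $g_a\ge0$. This does not affect $P$, $B$ or $K$. Then $K=\sum_ag_aP_a$ with $P_a=J_a^tJ_a\ge0$ and $\tr P_a=1$. The numbers $P_a:P_b$ are non-negative, and $\sum_bP_a:P_b=P_a:P\le\kappa$. Therefore
\[
|K|^2\le\sum_{a,b}\tfrac12(g_a^2+g_b^2)\,P_a:P_b\le\kappa|B|^2 .
\]
Also $K\le|B|\,P$, so the last inequality follows from \eqref{e:alg1}.
\end{proof}

\section{The Liouville theorems}

\subsection{Proof of Theorem~\ref{t:explicit}}

First note that $\sqrt m\,|I+3P|\ge\tr(I+3P)=m+3k$, while
\[
\sqrt m\,|I+3P|=\sqrt{m^2+6mk+9m|P|^2}\le m+3k+\tfrac92|P|^2 .
\]
This proves \eqref{e:D}. In particular $D\ge5$.

Suppose that there is a positive solution with $N>D+3$. Then \eqref{e:standing} holds. Consider the constant symmetric matrix $F=\mean{S/v}$. By \eqref{e:normal} we have $\tr F=N$ and
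\[
\mean{|S-F/v|^2}=\mean{|S|^2}-|F|^2,\qquad \mean{(\sigma-1/v)^2}=\mean{\sigma^2}-1 .
\]
The trace of $S-F/v$ is $N(\sigma-1/v)$, and $N>m$. Hence
\[
|S-F/v|^2\ \ge\ \frac{N^2}{m}(\sigma-1/v)^2\ \ge\ N(\sigma-1/v)^2 .
\]
Taking means and applying \eqref{e:Obata} and \eqref{e:vertical}, we obtain
\[
|F|^2-\tr F\ \le\ \mean{|S|^2-N\sigma^2}\ \le\ 3c\,P:F .
\]
With $T=I+3cP$ this says $|F-\frac12T|\le\frac12|T|$. Consequently
\[
N=\tr F\ \le\ \tfrac12\tr T+\tfrac12\sqrt m\,|T|\ \le\ D+\tfrac32(c-1)\big(k+\sqrt m\,|P|\big).
\]
Since $|I+3P|\ge3|P|$ and $m\ge2$, we have $\frac32(k+\sqrt m|P|)\le D-1$. By \eqref{e:c},
\[
c-1=\frac9{4(N-5)}<\frac9{4(D-2)} .
\]
Thus $N<D+\frac94\cdot\frac{D-1}{D-2}\le D+3$, a contradiction. Since $N>D+3$ is equivalent to $p<1+\frac4{D+1}$, the proof is complete. \qed

\subsection{Proof of Theorem~\ref{t:asymptotic}}

Suppose that there is a positive solution with $N>Q$. We have to show that $N-Q\le C_0\kappa k^{3/2}$. In this proof the constants implicit in $O(\cdot)$ are absolute. We shall use
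\[
|P|^2\le\kappa k,\qquad \kappa\ge k/m .
\]

If $\kappa\sqrt k\ge\frac1{16}$, then Theorem~\ref{t:explicit} and \eqref{e:D} give
\[
N-Q\ \le\ k+3+\tfrac94\kappa k\ \le\ 67\,\kappa k^{3/2}.
\]
So we may assume $\kappa\sqrt k<\frac1{16}$. Then $N>m\ge k/\kappa>16$, so \eqref{e:standing} holds and
\begin{equation}\label{e:small}
k/N\le\kappa,\qquad (c-1)k=O(\kappa).
\end{equation}
We introduce the numbers
\[
s=\mean{\sigma^2},\qquad E=\mean{|\Theta|^2},\qquad \zeta=\mean{|\varphi|^2},\qquad \chi=N^2\,\mean{|B|^2/v^2}.
\]
By \eqref{e:normal} and the Cauchy--Schwarz inequality, $s\ge1$.

\medskip
\noindent\textbf{Step 1.} \emph{We have $s=O(1)$, and $E$, $\zeta$, $\chi$ are $O(k)$.}

Propositions~\ref{p:Obata} and~\ref{p:vertical} state that
\begin{equation}\label{e:two}
(N-m)s+E=\tfrac34\zeta,\qquad \zeta\le4c\big(k+\mean{P:\Theta/v}\big).
\end{equation}
As $|\mean{P:\Theta/v}|\le\sqrt{\kappa kE}\le\sqrt{kE}$, it follows that $E=O(k)$ and $\zeta=O(k)$. Since $N-m>2k$, we also get $s=O(1)$.

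By \eqref{e:dsigma} and $w/v\le2\sigma$ we have $|\nabla\sigma\cdot P\nabla v|\le2\kappa\sigma(|\Theta|+|\varphi|)$. Hence \eqref{e:A2} with $A=P$ gives
\begin{equation}\label{e:rho}
(N-1)\,\mean{\sigma\rho/v}=ks+\mean{\sigma\,P:\Theta}+O(\kappa\sqrt k).
\end{equation}
In particular $N\mean{\sigma\rho/v}=O(k)$.

Now apply \eqref{e:A3} with $A=A_{ab}$, sum over $a,b$ and multiply by $N$. We have $K:S=\sigma\rho+K:\Theta$. By \eqref{e:alg1},
\[
\sum_{a,b}S(A_{ab}\nabla v,A_{ab}\nabla v)\ \le\ \kappa\sigma\rho+\kappa\sqrt k\,|B|\,|\Theta| .
\]
Therefore
\begin{equation}\label{e:chi}
\chi\ \le\ (1+2\kappa)N\,\mean{\sigma\rho/v}+N\,\mean{K:\Theta/v}+2\kappa\sqrt{k\chi E}.
\end{equation}
By \eqref{e:alg2} the middle term is at most $\sqrt{\kappa\chi E}$. Thus $\chi\le O(k)+O(\sqrt{k\chi})$, and so $\chi=O(k)$.

\medskip
\noindent\textbf{Step 2.} \emph{The error terms.} Put
\[
\Xi=\Theta-\frac{N}{v}B,\qquad \Gamma=\mean{|\Xi|^2},\qquad \eta=\kappa k^{3/2}+\sqrt{\kappa k\,\Gamma}.
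\]
We claim that
\begin{align}
\zeta&\le 4k+O(\eta),\label{e:f1}\\
\chi&\le ks+O(\eta),\label{e:f2}\\
N\,\mean{\Theta:B/v}&=\tfrac14\zeta+O(\eta).\label{e:f3}
\end{align}
By \eqref{e:alg1} we have $|P:\Theta|\le\sqrt{\kappa k}\,|\Xi|+\kappa\sqrt k\,N|B|/v$. Hence
\begin{equation}\label{e:PTheta}
\mean{(P:\Theta)^2}^{1/2}\ \le\ \sqrt{\kappa k\Gamma}+\kappa\sqrt{k\chi}\ =\ O(\eta).
\end{equation}
Inequality \eqref{e:f1} now follows from \eqref{e:two} and \eqref{e:small}. Likewise, \eqref{e:rho} becomes
\begin{equation}\label{e:rho2}
(N-1)\,\mean{\sigma\rho/v}=ks+O(\eta).
\end{equation}
Here $N-1$ may be replaced by $N$, since $\mean{\sigma\rho/v}=O(k/N)=O(\kappa)$.

By \eqref{e:alg2},
\[
N\,\mean{K:\Theta/v}=N\,\mean{K:\Xi/v}+N^2\,\mean{K:B/v^2}\le\sqrt{\kappa\chi\Gamma}+\kappa\sqrt k\,\chi=O(\eta).
\]
Inserting this and \eqref{e:rho2} in \eqref{e:chi} gives \eqref{e:f2}.

To prove \eqref{e:f3}, substitute $S=\sigma I+\Theta$ in \eqref{e:twisted}. We have
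\[
S:\cC S=k\sigma^2+2\sigma\,P:\Theta+\Theta:\cC\Theta,\qquad S:B=\sigma\rho+\Theta:B .
\]
By \eqref{e:Cbound} and Step 1, the means of $\Omega:\cC\Omega$ and $\Theta:\cC\Theta$ are $O(\kappa k)$. Using \eqref{e:PTheta} and \eqref{e:rho2}, we obtain
\[
\tfrac14\zeta+ks\ =\ ks+(N-1)\,\mean{\Theta:B/v}+O(\eta).
\]
Since $|\mean{\Theta:B/v}|\le\sqrt{E\chi}/N=O(\kappa)$, this proves \eqref{e:f3}.

\medskip
\noindent\textbf{Step 3.} \emph{Conclusion.} Expanding the square in $\Gamma$ and using \eqref{e:f2} and \eqref{e:f3}, we find
\[
E\ =\ \Gamma+2N\,\mean{\Theta:B/v}-\chi\ \ge\ \Gamma+\tfrac12\zeta-ks-O(\eta).
\]
Recall that $Q=m+2k$. The first relation in \eqref{e:two} and then \eqref{e:f1} give
\[
(N-Q)s\ =\ \tfrac34\zeta-E-2ks\ \le\ \tfrac14\zeta-ks-\Gamma+O(\eta)\ \le\ k(1-s)-\Gamma+O(\eta).
\]
For any constant $C$ we have $C\sqrt{\kappa k\Gamma}-\Gamma\le\frac14C^2\kappa k$. Since $s\ge1$, we conclude that $N-Q=O(\kappa k^{3/2})$. \qed

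\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{c:Heis}]
The non-zero eigenvalues of $P$ are $\lambda_j^2/(2\sum_i\lambda_i^2)$, $j=1,\dots,n$, each taken twice. Hence $|P|^2\le\kappa\le\frac12$, and \eqref{e:D} gives $D+1\le Q+\frac{25}8$. The first claim follows from Theorem~\ref{t:explicit}.

If $\max\lambda_j\le\Lambda\min\lambda_j$, then $\kappa\le\Lambda^2/(2n)$. The second claim follows from Theorem~\ref{t:asymptotic} and
\[
\frac{Q+2}{Q-2}-\frac{Q'+2}{Q'-2}\ \le\ \frac{4(Q'-Q)}{(Q-2)^2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:universal}]
We follow \cite{PQS}. Suppose that the estimate fails. Then there are solutions $u_j$ on open sets $U_j$ such that $M_j=u_j^{(p-1)/2}$ satisfies $M_j\cdot\dist(\cdot,\partial U_j)>2j$ at some point. The doubling lemma \cite[Lemma 5.1]{PQS} holds in any complete metric space. It provides points $x_j\in U_j$ with $M_j(x_j)\dist(x_j,\partial U_j)>2j$ such that $M_j\le2M_j(x_j)$ on the ball of radius $j/M_j(x_j)$ about $x_j$.

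The functions
\[
\tilde u_j(y)=u_j(x_j)^{-1}\,u_j\big(x_j\,\delta_{1/M_j(x_j)}y\big)
\]
solve the same equation on the ball of radius $j$ about the identity. They are bounded there by $2^{2/(p-1)}$ and equal $1$ at the identity. By the interior estimates of \cite{Fo}, a subsequence converges locally uniformly to a non-negative solution of \eqref{e:LE} that is not identically zero. The limit is superharmonic, hence positive by the strong minimum principle, see \cite{BLU}. This contradicts Theorem~\ref{t:explicit} or Theorem~\ref{t:asymptotic}.
\end{proof}

\end{document}
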